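\documentclass[11pt, reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{teoalpha}{Theorem}
\newtheorem{coralpha}[teoalpha]{Corollary}
\newtheorem{quealpha}[teoalpha]{Question}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\WW}{\mathbb W}
\newcommand{\Nt}{\widetilde{\operatorname{N}}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\A}{A}
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}

\title{The image of the $l$-adic Bloch map, without Roitman's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
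Achter, Casalaina-Martin and Vial compared the image of the $l$-adic Bloch map on algebraically trivial cycles with the correspondence niveau filtration, bounding the difference in terms of the degree of a miniversal cycle. We prove their theorem, in every codimension and for every prime including the characteristic, by an argument on curves. The original proof rests on theorems of Roitman and Beauville about torsion zero-cycles. In their place we use the weak Lefschetz theorem in degree one, Riemann--Roch and Newton's identities. As an application, we identify the integral Tate modules of the second algebraic representative with the third cohomology modulo torsion, at all primes, by one argument that covers both uniruled threefolds and rationally chain connected varieties.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Mazur's question and the image of the Bloch map}

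Mazur \cite{Maz14} asked when the odd cohomology of a smooth projective variety $X$ can be modeled by the Tate modules of an abelian variety. Over an algebraically closed field $k$, the group $\A^n(X)$ of algebraically trivial codimension-$n$ cycle classes relates the two sides. It maps to abelian varieties by regular homomorphisms, and its Tate module maps to cohomology by the \emph{$l$-adic Bloch map} \cite{Blo79, Suw88, GS88}
\[
\lambda:\ T_l\A^n(X)\longrightarrow H^{2n-1}(X,\ZZ_l(n))_\tau .
\]
Here $\tau$ denotes the quotient by torsion. Suwa \cite[Prop.~5.2]{Suw88} determined the image of $\lambda$ with rational coefficients. Integrally, a natural candidate is the subgroup
\[
\Nt=\Nt^{n-1}H^{2n-1}(X,\ZZ_l(n))_\tau
\]
of classes that come, by correspondences, from the first homology of smooth projective varieties.

\begin{quealpha}
How far is $\im(\lambda)$ from $\Nt$\,?
\end{quealpha}

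The main theorem of Achter, Casalaina-Martin and Vial \cite[Thm.~4.2]{ACMV21} gives an answer. Our purpose is to give a simpler proof of it. The terminology is recalled in \S\ref{SS:conv}.

\begin{teoalpha}[Image of the $l$-adic Bloch map]\label{T:main}
Let $X$ be a smooth projective variety over an algebraically closed field $k$, and let $l$ be any prime. Let $\phi:\A^n(X)\to A(k)$ be a surjective regular homomorphism with a miniversal cycle $\Gamma$ of degree $r$. The map $a\mapsto\Gamma_a-\Gamma_0$ is additive on torsion points, so it induces $\gamma:T_lA\to T_l\A^n(X)$, and the following hold.
\begin{enumerate}
\item $\im(\lambda\circ\gamma)\subseteq\Nt\subseteq\im(\lambda)$.
\item Assume that $\phi$ is injective on $l$-primary torsion, or only that $\ker(T_l\phi)\subseteq\ker(\lambda)$. Then
\begin{equation}\label{E:key}
r\lambda=\lambda\circ\gamma\circ T_l\phi .
\end{equation}
Consequently $l^{v_l(r)}\im(\lambda)\subseteq\im(\lambda\circ\gamma)$, and $\im(\lambda)/\Nt$ is a finite group killed by $l^{v_l(r)}$. In particular $\im(\lambda)=\Nt$ if $l\nmid r$.
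\end{enumerate}
\end{teoalpha}

In \cite{ACMV21}, the maps $\lambda$ and $\gamma$ are written $T_l\lambda^n$ and $\Gamma_*$, the degree $r$ is taken minimal, and (2) is proved under the first of the two hypotheses. Applying the theorem to Murre's algebraic representative $\phi^2$ gives the following, which contains Theorems~8 and~10 of that paper.

\begin{coralpha}[Codimension two]\label{C:two}
Let $X$ be a smooth projective variety over a perfect field $K$. There is an integer $r\ge1$ such that
\[
\lambda\big(T_l\A^2(X_{\bar K})\big)=\Nt^1H^3(X_{\bar K},\ZZ_l(2))_\tau
\]
for every prime $l\nmid r$ for which $\phi^2$ is injective on $l$-primary torsion. If $\phi^2$ has a universal cycle, one can take $r=1$.
\end{coralpha}

\subsection{Comparison with earlier proofs}

The depth of the proof in \cite{ACMV21} lies in two results on zero-cycles. The inclusion $\Nt\subseteq\im(\lambda)$ is obtained from Roitman's theorem \cite{Roj80, Blo79, Mil82}, applied to every parameter variety. The map $\gamma$ is obtained from Beauville's theorem \cite[Prop.~11]{Bea83} that $a\mapsto[a]-[0]$ is an isomorphism on torsion, and this depends on Roitman's theorem in turn.

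The second point is a real one, since $a\mapsto[a]-[0]$ is in general not additive on $A(k)$. It caused the gap in \cite{Mur85} that was repaired by Kahn \cite{Kah21}. One of Kahn's two repairs works with specially chosen families over Jacobians. The other applies to all families, but it uses Bloch's nilpotence theorem \cite{Blo76}, and additivity is again deduced from Roitman's theorem \cite[Lem.~2, Rem.~3]{Kah21}.

Our proof of Theorem~\ref{T:main} uses none of these theorems of Roitman, Beauville and Bloch, nor the surjectivity of $\phi$ on torsion. About $\lambda$ we need only that it commutes with correspondences and that it is the Kummer isomorphism for curves. The key step is a direct proof of additivity, Lemma~\ref{L:add}.

Several ideas are borrowed. Comparing $\phi\circ\gamma$ with multiplication by $r$ is the idea of \cite[Lem.~4.1]{ACMV21}. Cutting a parameter variety down to a curve is standard; see \cite[Prop.~1.1]{ACMV21}. The nilpotence relation in the proof of Lemma~\ref{L:add} is due to Voisin \cite[Prop.~2.4]{Voi18}, who also uses Newton's recursion but concludes by Bloch's theorem. What we add is that Newton's identities suffice on their own, and that divisibility of Jacobians then does the work of Roitman's theorem.

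In characteristic zero, $\im(\lambda)$ was later identified with a step of the geometric coniveau filtration \cite{ACMV22}, and Voisin \cite{Voi22} showed that for complex rationally connected threefolds all of $H^3$ modulo torsion comes from curves. We do not use these results.

\subsection{Decomposition of the diagonal and modeling cohomology}

The applications announced in the abstract of \cite{ACMV21} can be treated together.

\begin{teoalpha}[Modeling $\ZZ_l$-cohomology]\label{T:model}
Let $X$ be a smooth projective variety over a perfect field $K$ such that $\CH_0(X_{\bar K})\otimes\QQ$ is universally supported in dimension at most $2$. This holds for geometrically uniruled threefolds and for geometrically rationally chain connected varieties.
\begin{enumerate}
\item For every prime $l$, both $T_l\phi^2$ and $\lambda$ are bijective. They give an isomorphism of Galois modules
\[
\theta_l=\lambda\circ(T_l\phi^2)^{-1}:\ T_l\Ab^2_{X/K}\xrightarrow{\ \simeq\ }H^3(X_{\bar K},\ZZ_l(2))_\tau .
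\]
\item A single correspondence in $\CH^2(\Ab^2_{X/K}\times_KX)\otimes\QQ$ induces all the $\theta_l$.
\item If $X_{\bar K}$ is a stably rational threefold, a single integral correspondence over $\bar K$ induces all the $\theta_l$.
\end{enumerate}
\end{teoalpha}

For uniruled threefolds in positive characteristic, \cite[Cor.~13]{ACMV21} gives (1) outside a finite set of primes. Our proof, like theirs, uses the Merkurjev--Suslin theorem. It occupies \S\ref{S:model}, which is not needed for Theorem~\ref{T:main} or Corollary~\ref{C:two}.

\subsection{Notation and conventions}\label{SS:conv}

Unless stated otherwise, varieties are defined over an algebraically closed field $k$ of characteristic $p\ge0$, and they may be disconnected. The prime $l$ may equal $p$, and $v_l$ is the $l$-adic valuation. For an abelian group $M$ we put $T_lM=\varprojlim M[l^\nu]$. This functor is left exact, and its values are torsion-free $\ZZ_l$-modules.

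The group $\A^n(X)$ is generated by images of Jacobians of curves under correspondences \cite[Ex.~10.3.2]{Ful98}, so it is divisible. A \emph{family} over a smooth variety $T$ is a class $Z\in\CH^n(T\times X)$ whose fibers $Z_t$ lie in $\A^n(X)$. A homomorphism $\phi:\A^n(X)\to A(k)$ to an abelian variety is \emph{regular} if $t\mapsto\phi(Z_t)$ is a morphism $T\to A$ for every family. A \emph{miniversal cycle of degree $r\ge1$} is a family $\Gamma$ over $A$ with $\phi(\Gamma_a)=ra$ for all $a$. It is \emph{universal} if $r=1$. Every surjective regular homomorphism has a miniversal cycle \cite[1.6.2, 1.6.3]{Mur85}.

An \emph{algebraic representative} is an initial regular homomorphism. It is surjective. In codimension~$2$ it exists \cite{Mur85, Kah21} and is denoted by $\phi^2$. If $X$ is defined over a perfect field $K$ and $k=\bar K$, the target of $\phi^2$ has a canonical model $\Ab^2_{X/K}$ for which $\phi^2$ is Galois-equivariant \cite[Thm.~4.4]{ACMV17}.

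\section{The Bloch map and the niveau filtration}\label{S:niveau}

In this section we recall the two objects compared in Theorem~\ref{T:main} and prove that one contains the other.

\subsection{The $l$-adic Bloch map}

For $X$ smooth and projective, we abbreviate
\[
H^{2n-1}(X):=H^{2n-1}(X,\ZZ_l(n))_\tau=T_lH^{2n-1}(X,\QQ_l/\ZZ_l(n)),
\]
using logarithmic Hodge--Witt cohomology when $l=p$. This is a free $\ZZ_l$-module of finite rank. If $X$ is connected of dimension $d$, we put $H_1(X):=H^{2d-1}(X)$. Bloch for $l\ne p$, and Gros--Suwa for $l=p$, constructed a natural map
\begin{equation}\label{E:bloch}
\CH^n(X)[l^\infty]\longrightarrow H^{2n-1}(X,\QQ_l/\ZZ_l(n)).
\end{equation}
Restricting it to $\A^n(X)[l^\infty]$ and applying $T_l$ gives $\lambda$. We use two basic properties.
\begin{enumerate}
\item[(B1)] The map $\lambda$ commutes with correspondences between smooth projective varieties (\cite[Prop.~3.5]{Blo79}, \cite[III, Prop.~2.9]{GS88}).
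\item[(B2)] For $n=1$, it is the Kummer isomorphism $T_l\A^1(X)\simeq H^1(X)$ (\cite[Prop.~3.6]{Blo79}, \cite[III, Prop.~3.1, Cor.~3.2]{GS88}).
\end{enumerate}

\subsection{The correspondence niveau filtration}

We set
\[
\Nt:=\sum_{Z,\Theta}\Theta_*H_1(Z)\ \subseteq\ H^{2n-1}(X),
\]
where $Z$ runs over connected smooth projective varieties and $\Theta$ over $\CH^n(Z\times X)$.

For $l=p$, the definition in \cite[\S1.2]{ACMV21} goes through crystalline cohomology, and we must check that it gives the same group. Let $\WW$ be the ring of Witt vectors of $k$, let $F$ be the crystalline Frobenius, and put $V=p^nF^{-1}$ on $H^{2n-1}(X/\WW)[1/p]$. We recall the standard comparison (\cite[II, \S5]{Ill79}, \cite[Prop.~1.15]{Mil86}, \cite{Gro85}). Correspondences commute with $V$, and $H^{2n-1}(X)$ embeds in the $V$-fixed part of $H^{2n-1}(X/\WW)_\tau$, compatibly with correspondences. For a curve $C$, the operator $V$ preserves the free module $H^1(C/\WW)$, and its fixed part is exactly $H^1(C)$. The crystalline version of $\Nt$ is
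\[
\Nt_{\mathrm{cr}}:=\Big(\sum_{Z,\Theta}\Theta_*H^{2\dim Z-1}(Z/\WW)_\tau\Big)^{V=1}\ \supseteq\ \Nt .
\]

\begin{lem}\label{L:curves}
Every $x\in\Nt$ has the form $\Theta_*y$, where $C$ is a smooth projective curve, $\Theta\in\CH^n(C\times X)$ and $y\in H^1(C)$. If $l=p$, the same holds for every $x\in\Nt_{\mathrm{cr}}$, so that $\Nt_{\mathrm{cr}}=\Nt$.
\end{lem}

\begin{proof}
Let $Z$ have dimension $d\ge1$, and let $C\subseteq Z$ be a smooth curve cut out by successive hypersurfaces of sufficiently high degree. The weak Lefschetz theorem says that the Gysin map from $H^1$ of $C$ to $H^{2d-1}$ of $Z$ modulo torsion is onto. For $l$-adic cohomology with $l\neq p$ this is \cite[VI, Thm.~7.1]{Mil80}. For crystalline cohomology it is the Poincar\'e dual of the statement that $H^1(Z/\WW)\to H^1(C/\WW)$ is injective with torsion-free cokernel \cite{Ber73}. Restrict the finitely many correspondences occurring in $x$ to such curves, and take the disjoint union. This proves the lemma for $l\ne p$.

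For $l=p$ it gives $x=\Theta_*y$ with $y\in H^1(C/\WW)$. The kernel $M$ of $\Theta_*:H^1(C/\WW)\to H^{2n-1}(X/\WW)_\tau$ is stable under $V$, and it contains $Vy-y$ because $Vx=x$. Now $V-1$ is surjective on $M$. Indeed, by completeness it suffices to check this on $M/pM$, where $V$ is the direct sum of a nilpotent and a bijective semilinear map; the first case is clear and the second is Lang's theorem \cite{Lan56}. After subtracting an element of $M$ from $y$, we therefore have $Vy=y$, that is, $y\in H^1(C)$.
\end{proof}

Since $y$ is itself fixed, it makes no difference in the definition of $\Nt_{\mathrm{cr}}$ whether one removes torsion before or after passing to Frobenius invariants.

\begin{pro}\label{P:incl}
We have $\Nt\subseteq\im(\lambda)$.
\end{pro}

\begin{proof}
Write $x=\Theta_*y$ as in Lemma~\ref{L:curves}. By (B2) we have $y=\lambda(t)$ for some $t\in T_l\A^1(C)$, and then $x=\lambda(\Theta_*t)$ by (B1).
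\end{proof}

\section{Torsion points and zero-cycles on abelian varieties}

For an abelian variety $A$, push-forward along the addition map $A\times A\to A$ makes $\CH_0(A)$ a commutative ring. Its product, the Pontryagin product, satisfies $[a]\cdot[b]=[a+b]$, and its unit is $1=[0]$.

\begin{lem}\label{L:add}
Let $a,b\in A(k)$, with $a$ of finite order. Then $[a+b]-[a]-[b]+[0]=0$ in $\CH_0(A)$. In particular, $a\mapsto[a]-[0]$ is a homomorphism on the torsion subgroup of $A(k)$.
\end{lem}

\begin{proof}
We may assume $a\neq0$. Normalizing an irreducible curve through $0$ and $a$, we get a connected smooth projective curve $C$, a morphism $f:C\to A$, and points $o,c_1\in C$ with $f(o)=0$ and $f(c_1)=a$. Put $N=g(C)+1$. By Riemann--Roch, the divisor $N\cdot o-c_1$ is linearly equivalent to an effective one, so that
\[
c_1+\dots+c_N\sim N\cdot o
\]
for some points $c_2,\dots,c_N$. Let $x_i$ be the class of $f(c_i)$ in the $\QQ$-algebra $R=\CH_0(A)\otimes\QQ$. Pushing the relation forward along the morphism $jf:C\to A$ gives
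\[
x_1^j+\dots+x_N^j=N\qquad\text{for all }j\ge1 .
\]
Thus $(x_1,\dots,x_N)$ has the same power sums as $(1,\dots,1)$. In a $\QQ$-algebra the power sums determine the elementary symmetric functions, by Newton's identities. Hence
\[
(T-x_1)\cdots(T-x_N)=(T-1)^N\quad\text{in }R[T],
\]
and so $(x_1-1)^N=0$. Also $x_1^m=1$, where $m$ is the order of $a$. The greatest common divisor of $(T-1)^N$ and $T^m-1$ in $\QQ[T]$ is $T-1$, so $x_1=1$. In other words, $e([a]-[0])=0$ in $\CH_0(A)$ for some integer $e\ge1$.

The class $[b]-[0]$ is algebraically trivial, so by divisibility it equals $ez$ for some $z\in\CH_0(A)$. Therefore
\[
[a+b]-[a]-[b]+[0]=([a]-[0])\cdot([b]-[0])=e([a]-[0])\cdot z=0. \qedhere
\]
\end{proof}

\section{Miniversal cycles and the image of the $l$-adic Bloch map}\label{S:proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Lemma~\ref{L:add}, the map $a\mapsto[a]-[0]$ induces a homomorphism $\iota:T_lA\to T_l\A^{\dim A}(A)$. As $\Gamma_a-\Gamma_0=\Gamma_*([a]-[0])$, the map $a\mapsto\Gamma_a-\Gamma_0$ is additive on torsion points too, and it induces $\gamma=\Gamma_*\circ\iota$.

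(1) By (B1), $\lambda\circ\gamma=\Gamma_*\circ\lambda\circ\iota$ takes values in $\Gamma_*H_1(A)\subseteq\Nt$. The other inclusion is Proposition~\ref{P:incl}.

(2) Since $\phi(\Gamma_a-\Gamma_0)=ra$, we have $T_l\phi\circ\gamma=r$. For every $z\in T_l\A^n(X)$, it follows that
\[
rz-\gamma(T_l\phi(z))\ \in\ \ker(T_l\phi).
\]
This kernel is zero under the first hypothesis, and is killed by $\lambda$ under the second. This proves \eqref{E:key}. As $r$ is $l^{v_l(r)}$ times a unit of $\ZZ_l$, we obtain
\[
l^{v_l(r)}\im(\lambda)=r\im(\lambda)\subseteq\im(\lambda\circ\gamma)\subseteq\Nt .
\]
The remaining assertions follow because $\im(\lambda)$ is a finitely generated $\ZZ_l$-module.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:two}]
Apply Theorem~\ref{T:main} over $k=\bar K$ to $\phi^2$ and a miniversal cycle of minimal degree~$r$.
\end{proof}

\section{Decomposition of the diagonal and modeling cohomology via correspondences}\label{S:model}

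We now prove Theorem~\ref{T:model}. Here we need two more properties of the Bloch map.
\begin{enumerate}
\item[(B3)] The map \eqref{E:bloch} is injective for $n=2$ (\cite{MS82}, \cite[Prop.~9.2]{Mur85}, \cite[III, Prop.~3.4]{GS88}).
\item[(B4)] On zero-cycles, $\lambda$ is the Tate module of the Albanese map, under the natural identification $H_1(Z)=T_l\Alb(Z)$ (\cite[Prop.~3.9]{Blo79}, \cite[III, Prop.~3.14, Cor.~3.17]{GS88}).
\end{enumerate}

\subsection{Algebraic representatives and Tate modules}

The next lemma follows from \cite[Cor.~1.6]{ACMV22}, which is proved there by lifting $\phi$ along an \'etale isogeny, using Roitman's theorem and specialization to finite fields. We follow the same plan, but write the lift down directly.

\begin{lem}\label{L:onto}
If $\phi:\A^n(X)\to A(k)$ is an algebraic representative, then $T_l\phi$ is surjective.
\end{lem}

\begin{proof}
Put $G=\phi(\A^n(X)[l])$. Let $q:A\to B$ be the quotient by the subgroup scheme generated by $G$ and the identity component $A[l]^0$. Multiplication by $l$ on $A$ factors as $\pi\circ q$, where $\pi:B\to A$ is \'etale with kernel $A[l](k)/G$. Since $\A^n(X)$ is divisible, the formula
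\[
\phi'(lz):=q(\phi(z))
\]
defines a homomorphism $\phi':\A^n(X)\to B(k)$ with $\pi\circ\phi'=\phi$. We check that $\phi'$ is regular. Let $Z$ be a family over a connected smooth variety $T$, and fix $t_0\in T(k)$.

Suppose first that $T$ is a curve. Extending $Z$, we may take $T$ projective, with Jacobian $J$. The homomorphism of abelian varieties $\phi\circ Z_*:J\to A$ sends $J[l](k)$ into $G$ and $J[l]^0$ into $A[l]^0$. So $q\circ\phi\circ Z_*$ kills the group scheme $J[l]$, and equals $h\circ[l]$ for a homomorphism $h:J\to B$. On points we have $h=\phi'\circ Z_*$. Hence $t\mapsto\phi'(Z_t)=h([t]-[t_0])+\phi'(Z_{t_0})$ is a morphism.

In general, let $T'$ be the component of the \'etale cover $T\times_AB$ of $T$ that contains $(t_0,\phi'(Z_{t_0}))$. Join this point to any $(t,b)\in T'(k)$ by a connected smooth curve mapping to $T'$. This curve has two morphisms to $B$, namely the projection and the one given by the previous paragraph. They agree at one point and have the same composite with $\pi$, so they are equal, and $b=\phi'(Z_t)$. Thus $T'\to T$ has degree one, and $t\mapsto\phi'(Z_t)$ is the morphism $T\simeq T'\to B$.

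As $\phi$ is initial, the isogeny $\pi$ now has a section. It is therefore an isomorphism, and $G=A[l](k)$. By divisibility, $T_l\A^n(X)$ surjects onto $\A^n(X)[l]$. Hence $T_l\phi$ is onto modulo $l$, and we conclude by Nakayama's lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{T:model}}

We work over $k=\bar K$, and write $\phi=\phi^2$ and $A=(\Ab^2_{X/K})_k$.

(1) To prove bijectivity we may assume $X$ connected. By Bloch--Srinivas \cite{BS83}, a positive multiple of the diagonal is the sum of a cycle supported on $D\times X$, with $D$ a divisor, and a cycle supported on $X\times S_0$, with $\dim S_0\le2$. Choose smooth projective alterations $Y$ of $D$ and $S$ of $S_0$ \cite{dJ96}, and lift multiples of the two cycles. We get an integer $m\ge1$ and an identity of correspondences
\begin{equation}\label{E:dec}
m\cdot\id=s_1t_1+s_2t_2 ,
\end{equation}
where $s_1t_1$ acts on $\A^2(X)$ and $H^3(X)$ through $\A^1(Y)$ and $H^1(Y)$, while $s_2t_2$ acts through $\A^2(S)$ and $H^3(S)$. Components of $S$ of dimension less than $2$ contribute nothing to these groups, and we discard them.

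Let $Q$ be the cokernel of $\A^2(X)[l^\infty]\to H^3(X,\QQ_l/\ZZ_l(2))$. By (B3) there is an exact sequence
\[
0\longrightarrow T_l\A^2(X)\xrightarrow{\ \lambda\ }H^3(X)\longrightarrow T_lQ .
\]
So $\lambda$ is injective with torsion-free cokernel. On the other hand, the Bloch map is onto $H^1(Y)$ by (B2), and onto $H^3(S)=H_1(S)$ by Proposition~\ref{P:incl}. By \eqref{E:dec} and (B1), the cokernel of $\lambda$ is killed by $m$. Hence $\lambda$ is bijective. (This is a variant of the divisibility argument of Benoist--Wittenberg \cite[Prop.~2.3]{BW20}.)

The homomorphisms
\[
t_1:\A^2(X)\to\Pic^0(Y)_{\mathrm{red}}(k)\qquad\text{and}\qquad\alb\circ\,t_2:\A^2(X)\to\Alb(S)(k)
\]
are regular, so they factor through $\phi$. If $T_l\phi(z)=0$, we thus have $t_1z=0$ and, by (B4), $\lambda(t_2z)=0$. Then \eqref{E:dec} gives $m\lambda(z)=0$, so $z=0$. With Lemma~\ref{L:onto}, this shows that $T_l\phi$ is bijective. Both $\phi$ and $\lambda$ are Galois-equivariant, hence so is $\theta_l$.

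(2) Let $\Gamma$ be a miniversal cycle of degree $r$. By (B4), the map $\lambda\circ\iota$ of \S\ref{S:proof} is the identification $T_lA=H_1(A)$. So $\lambda\circ\gamma$ is the cohomological action of $\Gamma$, and \eqref{E:key} says that $\frac1r\Gamma$ induces $\theta_l$ for every $l$. It remains to choose $\Gamma$ over $K$. It is defined over some finite Galois extension $L/K$, and its conjugates are miniversal of degree $r$ because $\phi$ is equivariant. Its push-forward to $K$ is therefore miniversal of degree $r[L:K]$.

(3) By the proof of (2), it suffices to find a universal cycle, and we do so as in \cite[Prop.~3.10]{ACMV21}. For $X$ stably rational, the diagonal itself decomposes, with $S_0$ a point. Enlarge $D$ so that each component of the first cycle lies generically over the smooth locus of some component of $D$. Take for $Y$ the disjoint union of the minimal resolutions of these surfaces. The cycle then lifts integrally, and $\id=s_1t_1$ on $\A^2(X)$, where $s_1$ is push-forward along $Y\to X$.

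Write $t_1=h\circ\phi$ with $h:A\to\Pic^0(Y)_{\mathrm{red}}$. Pull a Poincar\'e divisor back along $h$ to $A\times Y$, and push it forward to a class $\Gamma\in\CH^2(A\times X)$. For $a=\phi(z)$ we get $\Gamma_a=s_1h(a)=s_1t_1z=z$, so $\phi(\Gamma_a)=a$. As $\phi$ is surjective, $\Gamma$ is universal. \qed

\begin{thebibliography}{ACMV22}

\bibitem[ACMV17]{ACMV17}
J.~D. Achter, S.~Casalaina-Martin and C.~Vial, \emph{On descending cohomology geometrically}, Compositio Math. \textbf{153} (2017), 1446--1478.

\bibitem[ACMV21]{ACMV21}
J.~D. Achter, S.~Casalaina-Martin and C.~Vial, \emph{On the image of the second $l$-adic Bloch map}, in Rationality of Varieties, Progr. Math. 342, Birkh\"auser, 2021. Numbering as in arXiv:2007.07180.

\bibitem[ACMV22]{ACMV22}
J.~D. Achter, S.~Casalaina-Martin and C.~Vial, \emph{The Walker Abel--Jacobi map descends}, Math. Z. \textbf{300} (2022). Numbering as in arXiv:2101.07506.

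\bibitem[Bea83]{Bea83}
A.~Beauville, \emph{Quelques remarques sur la transformation de Fourier dans l'anneau de Chow d'une vari\'et\'e ab\'elienne}, Lecture Notes in Math. 1016, Springer, 1983, 238--260.

\bibitem[Ber73]{Ber73}
P.~Berthelot, \emph{Sur le ``th\'eor\`eme de Lefschetz faible'' en cohomologie cristalline}, C. R. Acad. Sci. Paris S\'er. A \textbf{277} (1973), 955--958.

\bibitem[Blo76]{Blo76}
S.~Bloch, \emph{Some elementary theorems about algebraic cycles on Abelian varieties}, Invent. Math. \textbf{37} (1976), 215--228.

\bibitem[Blo79]{Blo79}
S.~Bloch, \emph{Torsion algebraic cycles and a theorem of Roitman}, Compositio Math. \textbf{39} (1979), 107--127.

\bibitem[BS83]{BS83}
S.~Bloch and V.~Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. \textbf{105} (1983), 1235--1253.

\bibitem[BW20]{BW20}
O.~Benoist and O.~Wittenberg, \emph{The Clemens--Griffiths method over non-closed fields}, Algebraic Geometry \textbf{7} (2020), 696--721.

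\bibitem[dJ96]{dJ96}
A.~J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES \textbf{83} (1996), 51--93.

\bibitem[Ful98]{Ful98}
W.~Fulton, \emph{Intersection theory}, second ed., Springer, 1998.

\bibitem[Gro85]{Gro85}
M.~Gros, \emph{Classes de Chern et classes de cycles en cohomologie de Hodge--Witt logarithmique}, M\'em. Soc. Math. France \textbf{21} (1985).

\bibitem[GS88]{GS88}
M.~Gros and N.~Suwa, \emph{Application d'Abel--Jacobi $p$-adique et cycles alg\'ebriques}, Duke Math. J. \textbf{57} (1988), 579--613.

\bibitem[Ill79]{Ill79}
L.~Illusie, \emph{Complexe de de Rham--Witt et cohomologie cristalline}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 501--661.

\bibitem[Kah21]{Kah21}
B.~Kahn, \emph{On the universal regular homomorphism in codimension $2$}, Ann. Inst. Fourier \textbf{71} (2021). Numbering as in arXiv:2007.07592.

\bibitem[Lan56]{Lan56}
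S.~Lang, \emph{Algebraic groups over finite fields}, Amer. J. Math. \textbf{78} (1956), 555--563.

\bibitem[Maz14]{Maz14}
B.~Mazur, \emph{Open problems: Descending cohomology, geometrically}, Notices of the International Congress of Chinese Mathematicians \textbf{2} (2014), 37--40.

\bibitem[Mil80]{Mil80}
J.~S. Milne, \emph{\'Etale cohomology}, Princeton University Press, 1980.

\bibitem[Mil82]{Mil82}
J.~S. Milne, \emph{Zero cycles on algebraic varieties in nonzero characteristic: Rojtman's theorem}, Compositio Math. \textbf{47} (1982), 271--287.

\bibitem[Mil86]{Mil86}
J.~S. Milne, \emph{Values of zeta functions of varieties over finite fields}, Amer. J. Math. \textbf{108} (1986), 297--360.

\bibitem[MS82]{MS82}
A.~S. Merkurjev and A.~A. Suslin, \emph{$K$-cohomology of Severi--Brauer varieties and the norm residue homomorphism}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{46} (1982), 1011--1046.

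\bibitem[Mur85]{Mur85}
J.~P. Murre, \emph{Applications of algebraic $K$-theory to the theory of algebraic cycles}, Lecture Notes in Math. 1124, Springer, 1985, 216--261.

\bibitem[Roj80]{Roj80}
A.~A. Rojtman, \emph{The torsion of the group of $0$-cycles modulo rational equivalence}, Ann. of Math. (2) \textbf{111} (1980), 553--569.

\bibitem[Suw88]{Suw88}
N.~Suwa, \emph{Sur l'image de l'application d'Abel--Jacobi de Bloch}, Bull. Soc. Math. France \textbf{116} (1988), 69--101.

\bibitem[Voi18]{Voi18}
C.~Voisin, \emph{Chow rings and gonality of general abelian varieties}, Ann. H. Lebesgue \textbf{1} (2018). Numbering as in arXiv:1802.07153.

\bibitem[Voi22]{Voi22}
C.~Voisin, \emph{On the coniveau of rationally connected threefolds}, Geom. Topol. \textbf{26} (2022); arXiv:2010.05275.

\end{thebibliography}

\end{document}
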